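\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\intercal}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Undirected Laplacian Systems in Nearly Logarithmic Space:\\
A Telescoping Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that linear systems in the Laplacian of an
undirected multigraph can be solved to relative error $\epsilon$ in deterministic
space $O(\log n\cdot\log\log(n/\epsilon))$. The theorem is due to Murtagh,
Reingold, Sidford, and Vadhan (FOCS '17). Their proof combines derandomized
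squaring with the Peng--Spielman solver, Reingold's connectivity algorithm, and
the fact that repeated derandomized squaring produces an expander.

Our proof keeps derandomized squaring and does without the other three
ingredients. It treats each edge as a transposition, analyzes one squaring by
Parseval's identity, and obtains a coarse inverse from a telescoping sum.
Newton's iteration then supplies the precision.
\end{abstract}

\section{Introduction}

\subsection{The RL vs. L Problem}

Whether random bits can save memory is a basic question of complexity theory.
Saks and Zhou~\cite{SZ99} simulated randomized logspace in deterministic space
$O(\log^{3/2}n)$, and two decades later Hoza~\cite{Hoz21} saved a further factor
of $\sqrt{\log\log n}$. A recent preprint of OpenAI~\cite{Ope26} announces that
$\mathbf{L}=\mathbf{RL}=\mathbf{BPL}$, by a long and intricate argument.

Undirected graphs have been the main test case throughout. Reingold~\cite{Rei08}
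put undirected connectivity in deterministic logspace, and Rozenman and
Vadhan~\cite{RV05} reproved this with their \emph{derandomized square}. Murtagh,
Reingold, Sidford, and Vadhan~\cite{MRSV17} then passed from connectivity to
linear algebra, solving Laplacian systems in nearly logarithmic space.

\subsection{Our Work}

We reprove the theorem of~\cite{MRSV17} from first principles. Beyond linear
algebra, we quote only Bertrand's postulate and the fact that integer arithmetic
is in logspace. The plan is still theirs: form derandomized squares, assemble a
rough inverse from them, and refine it. The saving comes from removing four
parts of their argument.
\begin{enumerate}
\item \emph{The Peng--Spielman recursion.} They relate the pseudoinverses of
consecutive squares by a matrix identity and carry spectral approximations
through it. We never invert an intermediate matrix. A telescoping sum and the
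Cauchy--Schwarz inequality do the work.
\item \emph{The convergence to an expander.} Their recursion needs a base case,
which they get by iterating the eigenvalue bound of~\cite{RV05}. Our argument
uses no expansion property of the last graph.
\item \emph{Rotation maps.} They regularize the graph, give it a two-way
labeling, analyze a squaring by lifting to the space of labeled edges, and
evaluate it by an in-place recursion. We multiply transpositions. A single
Fourier expansion covers both the auxiliary expander and the squaring, and the
evaluation is a loop.
\item \emph{Reingold's algorithm.} They use it to split the graph into
components. We never need to find the components.
\end{enumerate}

\subsection{Laplacian system solvers}

Spielman and Teng~\cite{ST04} solved Laplacian systems in nearly linear time, and
Peng and Spielman~\cite{PS14} gave a parallel solver based on sparsified
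squaring. In small space, Doron, Le Gall, and Ta-Shma~\cite{DLT17} gave a
randomized solver using $O(\log(n/\epsilon))$ bits. Derandomizing it
by~\cite{Ope26} would beat the bound of~\cite{MRSV17} when
$\epsilon=1/\poly(n)$, at the price of a far longer proof.

To our knowledge, the original proof in~\cite{MRSV17} has remained the most
direct one. Ahmadinejad et al.~\cite{AKM20} extended the theorem to Eulerian
digraphs, using cycle lifts, Schur complements, and a stronger notion of spectral
approximation. They deduced high-precision estimates of random walks. For regular
branching programs, Chen et al.~\cite{CHL23} and Chattopadhyay and
Liao~\cite{CL24} found simpler proofs of those estimates. These two proofs use
singular-value approximation~\cite{APP23} together with an error reduction over
dyadic intervals of time. We need none of these tools.

\subsection{Main Result}

Below, $\|\cdot\|$ is the Euclidean norm and $L^+$ is the pseudoinverse of $L$.

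\begin{theorem}[{\cite[Theorem 1.1]{MRSV17}}]\label{thm:main}
Let $G=(V,E)$ be an undirected multigraph with Laplacian $L$, given by its list
of edges. Let $b\in\Q^V$ lie in the image of $L$, let $\epsilon>0$, and let $n$
be the bitlength of $(G,b,\epsilon)$. A deterministic algorithm using space
\[
O(\log n\cdot\log\log(n/\epsilon))
\]
outputs $x\in\Q^V$ with $\|x-x^*\|\le\epsilon\|x^*\|$, where $x^*=L^+b$ is the
solution of $Lx^*=b$ of least norm.
\end{theorem}

We also recover the spectral approximation of $L^+$
in~\cite[Theorem 3.1]{MRSV17}, for connected and disconnected graphs alike
(Theorem~\ref{thm:pinv}).

\subsection{Techniques}

The following picture motivates the algorithm. Write $L/d=I-M$, with $d$ large
enough that $M$ is positive semidefinite. On the image of $L$, the inverse of
$I-M$ is $\sum_j M^j$. The terms of this series decrease. So, as in Cauchy's
condensation test, we lose only a constant factor by keeping one weighted term
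per dyadic block:
\[
\sum_{i\ge0} 2^iM^{2^{i+1}-2}=\sum_{i\ge0} 2^iP_iP_i^\T,
\qquad P_i=M\cdot M^2\cdot M^4\cdots M^{2^{i-1}}.
\]
We keep $O(\log n)$ terms and replace each $M^{2^j}$ by a derandomized power
$M_j$. We then prove only that the result is within a factor $O(\log n)$ of the
inverse. This is enough, because Newton's iteration removes a factor of $\kappa$
in about $\log\kappa$ rounds, each costing logarithmic space. The slack is what
makes the proof short. The upper bound can be proved one term at a time, and the
lower bound comes from $P_i(I-M_i)=P_i-P_{i+1}$, which holds exactly however the
$M_i$ are chosen.

Several ingredients are borrowed. Our sum resembles the unrolled recursion
of~\cite{PS14,MRSV17}, with $M_i$ in place of $(I+M_i)/2$. Its analysis follows
the pattern used for additive multilevel preconditioners in numerical
analysis~\cite{BPX90,Xu92}. Edges appear as transpositions in the interchange
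process~\cite{AF02}. The matrices $M_i$ are derandomized
squares~\cite{RV05}, equivalently averages over the generator of~\cite{INW94},
built from the powering small-bias sets of~\cite{AGHP92}.
Lemma~\ref{lem:square} is a one-sided form of~\cite[Theorem 5.7]{MRSV17} for this
choice, and we prove it directly. For earlier uses of derandomized squaring in
groups and of matrix-valued Fourier expansions, see~\cite{CMR13}
and~\cite{RSV13}. Newton's iteration for the inverse is due to
Schulz~\cite{Sch33}; it is a doubling form of the Richardson iteration used
in~\cite{MRSV17}.

\section{Preliminaries}

Logarithms are in base $2$. Rational inputs are fractions written in binary, and
the vertices are listed in the input (in Theorem~\ref{thm:main}, as the
coordinates of $b$). Hence $|V|$, $|E|$, and $\log(1/\epsilon)$ are at most the
input length $n$. We assume $\epsilon<1$, since otherwise the output $0$ will do.
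For symmetric or Hermitian matrices, $A\preceq B$ means that $B-A$ is positive
semidefinite. The norm of a matrix is its operator norm.

\subsection{Graph Laplacians}

Let $\chi_v$ be the standard basis vector of vertex $v$. For an edge
$e=\{u,v\}$, let $\tau_e$ be the permutation matrix that swaps $u$ and $v$; for a
self loop it is the identity. The Laplacian of $G$ is
\begin{equation}\label{eq:lap}
L=\sum_{\{u,v\}\in E}(\chi_u-\chi_v)(\chi_u-\chi_v)^\T=\sum_{e\in E}(I-\tau_e).
\end{equation}
Its image $U$ consists of the vectors that sum to zero on every connected
component, and its kernel is $U^\perp$.

\begin{lemma}[Standard]\label{lem:gap}
On $U$, the eigenvalues of $L$ lie in $[1/n^2,\,2n]$.
\end{lemma}
\begin{proof}
The sum~\eqref{eq:lap} has at most $n$ terms, each of norm at most $2$. For the
lower bound, let $f\in U$ be a unit vector and choose $u$ with $f_u^2\ge1/n$.
Some $v$ in the component of $u$ has $f_uf_v<0$. A simple path from $u$ to $v$
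has fewer than $n$ edges, and Cauchy--Schwarz along it gives
$f^\T Lf\ge(f_u-f_v)^2/n\ge1/n^2$.
\end{proof}

\subsection{The pseudoinverse}

The pseudoinverse $L^+$ acts as $L^{-1}$ on $U$ and as $0$ on $U^\perp$. Each
$\tau_e$ swaps two vertices of one component, so it preserves both $U$ and
$U^\perp$. Every matrix that our algorithm builds is a linear combination of
products of the $\tau_e$. We may therefore analyze the two subspaces separately.

\section{Main Theorem and Approach}\label{sec:alg}

Theorem~\ref{thm:main} is deduced in Section~\ref{sec:cor} from the following
statement.

\begin{theorem}\label{thm:pinv}
Given an undirected multigraph with Laplacian $L$ and a number
$\epsilon\in(0,1)$, of total bitlength $n$, a deterministic algorithm using space
$O(\log n\cdot\log\log(n/\epsilon))$ outputs a symmetric rational matrix $Y$ with
\[
(1-\epsilon)L^+\preceq Y\preceq L^+.
\]
\end{theorem}

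\paragraph{Parameters.}
Let $k=O(\log n)$ be the least positive integer with $2^k\ge24k^2n^3$. Let $q$ be
a prime in $[6k^2,12k^2]$, which exists by Bertrand's postulate. Let $d=q^r$ be
the least power of $q$ that is at least $2n$. Then $d\le2nq\le24k^2n$, so
\begin{equation}\label{eq:params}
2n\le d\le 2^k/n^2\qquad\text{and}\qquad r\le k.
\end{equation}
Put $\delta=1/(2k)$ and $\kappa=2(k+1)^2$. Let $t=O(\log\log(n/\epsilon))$ be the
least integer with $2^t\ge\kappa\lceil\log(2/\epsilon)\rceil$.

\paragraph{The algorithm.}
\begin{enumerate}
\item \emph{Square.} For $0\le i\le k$, a \emph{label of level $i$} is a vector
$a\in\F_q^{r+2i}$. Each label names a permutation matrix $\pi(a)$. At level $0$,
the first $|E|$ labels name the transpositions $\tau_e$ and the others name the
identity. For a label $a$ of length $s$ and $y,z\in\F_q$, define
\begin{equation}\label{eq:rec}
\pi(a,y,z)=\pi(a)^\T\,\pi(a+h_{y,z}),
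\qquad h_{y,z}=z\cdot(1,y,\dots,y^{s-1}).
\end{equation}
Let $M_i$ be the average of $\pi(a)$ over the labels of level $i$.
By~\eqref{eq:lap}, $M_0=I-L/d$.

\item \emph{Sum.} With $P_0=I$ and $P_{i+1}=P_iM_i$, let
\begin{equation}\label{eq:Z}
Z=\sum_{i=0}^k2^iP_iP_i^\T.
\end{equation}

\item \emph{Refine.} Let $X_0=Z/(2(k+1)d)$ and $X_{j+1}=2X_j-X_jLX_j$. Output
$Y=X_tLX_t$.
\end{enumerate}

Section~\ref{sec:approx} analyzes Steps 2 and 3, assuming two inequalities
between consecutive matrices $M_i$. Section~\ref{sec:square} proves those
inequalities, and Section~\ref{sec:space} bounds the space.

\section{Approximation of the pseudoinverse}\label{sec:approx}

The operators in this section act on a finite-dimensional Euclidean space, which
will later be $U$.

\begin{theorem}\label{thm:coarse}
Let $M_0,\dots,M_k$ be symmetric with $0\preceq M_i\preceq I$, and write
$L_i=I-M_i$. Suppose that $L_0\succeq2^{-k}I$ and that, with $\delta=1/(2k)$,
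\begin{equation}\label{eq:two}
2(1-\delta)\,M_iL_iM_i\;\preceq\;L_{i+1}\;\preceq\;2L_i
\qquad(0\le i<k).
\end{equation}
Define $Z$ by~\eqref{eq:Z}. Then the eigenvalues of $S=L_0^{1/2}ZL_0^{1/2}$ lie
in $[1/(k+1),\,2(k+1)]$.
\end{theorem}

\begin{proof}
Let $W_i=2^{i/2}L_0^{1/2}P_i$, so that $S=\sum_{i=0}^kW_iW_i^\T$.

\emph{Upper bound.} We have $W_0^\T W_0=L_0$ and
$W_{i+1}^\T W_{i+1}=2M_i(W_i^\T W_i)M_i$. By induction, the left inequality
of~\eqref{eq:two} gives $W_i^\T W_i\preceq(1-\delta)^{-i}L_i$. As
$(1-\delta)^k\ge1/2$ and $L_i\preceq I$, we get $\|W_i\|^2\le2$. Hence
$\|S\|\le2(k+1)$.

\emph{Lower bound.} Let $g$ be a unit vector and let $f=L_0^{-1/2}g$, so that
$f^\T L_0f=1$. Put
\[
f_i=2^{-i/2}L_if\quad(0\le i<k),\qquad f_k=2^{-k/2}f.
\]
The right inequality of~\eqref{eq:two} gives $L_i^2\preceq L_i\preceq2^iL_0$, and
$I\preceq2^kL_0$ by hypothesis. So every $f_i$ has norm at most $1$. Since
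$P_iL_i=P_i-P_{i+1}$, the following sum telescopes:
\[
\sum_{i=0}^kW_if_i
=L_0^{1/2}\Bigl(\sum_{i<k}(P_i-P_{i+1})+P_k\Bigr)f=L_0^{1/2}f=g.
\]
Taking the inner product with $g$ and applying Cauchy--Schwarz,
\[
1=\sum_{i=0}^k\langle W_i^\T g,f_i\rangle
\le\sum_{i=0}^k\|W_i^\T g\|
\le\sqrt{(k+1)\,g^\T Sg}.\qedhere
\]
\end{proof}

Newton's iteration turns such a coarse inverse into a precise one.

\begin{lemma}[After~\cite{Sch33}]\label{lem:newton}
Let $L$ be positive definite and $X_0$ symmetric, and suppose that the
eigenvalues of $L^{1/2}X_0L^{1/2}$ lie in $[1/\kappa,1]$. Let
$X_{j+1}=2X_j-X_jLX_j$. If $2^t\ge\kappa\log(2/\epsilon)$, then
$(1-\epsilon)L^{-1}\preceq X_tLX_t\preceq L^{-1}$.
\end{lemma}
\begin{proof}
The residuals $R_j=I-L^{1/2}X_jL^{1/2}$ satisfy $R_{j+1}=R_j^2$. So the
eigenvalues of $R_t$ lie between $0$ and $(1-1/\kappa)^{2^t}\le\epsilon/2$. Those
of $L^{1/2}(X_tLX_t)L^{1/2}=(I-R_t)^2$ then lie in $[1-\epsilon,1]$. Multiply on
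both sides by $L^{-1/2}$.
\end{proof}

\section{Derandomized Squaring}\label{sec:square}

We now check that the matrices of Step 1 behave like repeated squares.

\begin{lemma}\label{lem:square}
The matrices $M_0,\dots,M_k$ of Step 1 are symmetric and satisfy
$0\preceq M_i\preceq I$ and
\begin{equation}\label{eq:square}
0\;\preceq\;M_{i+1}-M_i^2\;\preceq\;\delta\,(I-M_i^2)\qquad(0\le i<k).
\end{equation}
Consequently they satisfy~\eqref{eq:two}.
\end{lemma}

\begin{proof}
The matrix $M_0=I-L/d$ is symmetric, and it lies between $0$ and $I$ because
$0\preceq L\preceq2nI\preceq dI$. Assume the same of $M_i$, where $i<k$, and let
$s=r+2i\le3k$. Fix a primitive complex $q$th root of unity $\omega$, and expand
$\pi$ on $\F_q^s$ in characters:
\[
\pi(a)=\sum_{\xi\in\F_q^s}\omega^{\xi\cdot a}F_\xi .
\]
The coefficients $F_\xi$ are complex matrices, and $F_0=M_i$. Since $\pi(a)$ is
real, orthogonality of characters gives, for every $h\in\F_q^s$,
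\begin{equation}\label{eq:parseval}
\E_a\bigl[\pi(a)^\T\pi(a+h)\bigr]
=M_i^2+\sum_{\xi\ne0}\omega^{\xi\cdot h}F_\xi^*F_\xi .
\end{equation}
At $h=0$ the left side is $I$, so $\sum_{\xi\ne0}F_\xi^*F_\xi=I-M_i^2$.

Now average~\eqref{eq:parseval} over $h=h_{y,z}$. The left side becomes
$M_{i+1}$. On the right, $\xi\cdot h_{y,z}=z\,p_\xi(y)$, where
$p_\xi(y)=\xi_1+\xi_2y+\dots+\xi_sy^{s-1}$. The average of $\omega^{zp_\xi(y)}$
over $z$ is $1$ if $p_\xi(y)=0$ and is $0$ otherwise. Thus
\[
M_{i+1}-M_i^2=\sum_{\xi\ne0}\Pr_y[\,p_\xi(y)=0\,]\cdot F_\xi^*F_\xi .
\]
For $\xi\neq0$ the polynomial $p_\xi$ has fewer than $s$ roots, so each
probability is at most $s/q\le3k/(6k^2)=\delta$. Each $F_\xi^*F_\xi$ is Hermitian
and positive semidefinite. Hence the real matrix $M_{i+1}$ is symmetric
and~\eqref{eq:square} holds. In particular $0\preceq M_{i+1}\preceq I$, which
completes the induction.

Finally, with $L_i=I-M_i$, inequality~\eqref{eq:square} says that
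$(1-\delta)(I-M_i^2)\preceq L_{i+1}\preceq I-M_i^2$. Every eigenvalue
$\mu\in[0,1]$ of $M_i$ satisfies $2\mu^2\le1+\mu\le2$. Multiplying by $1-\mu$
shows that $2M_iL_iM_i\preceq I-M_i^2\preceq2L_i$, and~\eqref{eq:two} follows.
\end{proof}

\section{Space complexity}\label{sec:space}

\subsection{Model of space bounded computation}

As usual, the input is read-only, the output is write-only, and only the work
tapes are counted. We rely on two standard facts.

\begin{fact}[Arithmetic; see~\cite{HAB02}]\label{fact:arith}
The sum and the product of a list of integers written in binary can be computed
in space logarithmic in the bitlength of the list.
\end{fact}

We store a rational matrix as an integer matrix with a single denominator, and we
never round or reduce fractions. By Fact~\ref{fact:arith}, two such matrices can
be added or multiplied in logspace.

\begin{fact}[Composition]\label{fact:comp}
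Fix a logspace computable function $\Phi$. Suppose that a string $w_0$ and a
number $T$ can be computed from the input in space $\sigma\ge\log n$, and let
$w_{j+1}=\Phi(w_j)$. If $w_0,\dots,w_T$ all have length at most $N$, then $w_T$
can be computed in space $O(\sigma+T\log N)$.
\end{fact}

Indeed, one runs a copy of the machine for $\Phi$ for each round. Whenever a copy
needs a bit of its input, the previous copy is rerun to produce that bit.

\subsection{Computing the derandomized squares}

The parameters of Section~\ref{sec:alg} can be found by direct search in space
$O(\log n)$.

\begin{lemma}\label{lem:spaceM}
The matrices $M_0,\dots,M_k$ can be output in space
$O(k\log q)=O(\log n\cdot\log\log n)$. Their numerators and denominators have
$O(k\log q)$ bits.
\end{lemma}
\begin{proof}
Unfolding~\eqref{eq:rec} writes a permutation of level $i$ as a word of $2^i$
letters, each a permutation of level $0$. The letters are symmetric matrices, so
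transposing a word reverses it. Therefore, if $a$ has level $i$, letter number
$j$ of $\pi(a,y,z)$ is
\[
\begin{cases}
\text{letter number $2^i+1-j$ of $\pi(a)$}&\text{if }j\le2^i,\\
\text{letter number $j-2^i$ of $\pi(a+h_{y,z})$}&\text{if }j>2^i.
\end{cases}
\]
To find a letter, we copy the label and the position, and overwrite the copies by
this rule until the level is $0$. We then look up the edge in the input.

To compute $\pi(a)\chi_v$, we apply the letters from right to left, remembering
only the position and the current vertex. Entry $(u,v)$ of $M_i$ is the number of
labels $a$ of level $i$ with $\pi(a)\chi_v=\chi_u$, divided by $q^{r+2i}$. We
count these labels by enumeration. All of this uses a constant number of
registers, each of $O(k\log q)$ bits.
\end{proof}

\subsection{Computing the pseudoinverse}

\begin{lemma}\label{lem:spaceY}
The matrix $Y$ can be output in space $O(\log n\cdot\log\log(n/\epsilon))$.
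\end{lemma}
\begin{proof}
We work in rounds, each a logspace computation. Every round passes along $L$, the
parameters, and the round number, so one function $\Phi$ performs them all.

Lemma~\ref{lem:spaceM} supplies the initial string. The first round lists, for
each term of~\eqref{eq:Z}, its factors
$2^iI,M_0,\dots,M_{i-1},M_{i-1},\dots,M_0$. Multiplying adjacent factors in pairs
yields all the terms in $O(\log k)$ rounds. Adding terms in pairs yields $Z$ in
$O(\log k)$ more. Step 3 takes $t+2$ rounds. The total is
$T=O(\log k+t)=O(\log\log(n/\epsilon))$.

If all integers have at most $B\ge\log n$ bits before a round, they have $O(B)$
bits after it. So they never exceed $2^{O(T)}k\log q=\polylog(n/\epsilon)$ bits.
Since $\log(1/\epsilon)\le n$, every intermediate string has length $\poly(n)$.
Fact~\ref{fact:comp} now gives space $O(\log n\cdot\log\log n+T\log n)$.
\end{proof}

\section{Proof of main result}

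\begin{proof}[Proof of Theorem~\ref{thm:pinv}]
We run the algorithm of Section~\ref{sec:alg}, whose space is bounded by
Lemma~\ref{lem:spaceY}. The matrices $M_i$, $Z$, $X_j$, and $Y$ are symmetric and
preserve $U$ and $U^\perp$. On $U^\perp=\ker L$ we therefore have
$Y=X_tLX_t=0=L^+$.

Now restrict every matrix to $U$. There $L_0=L/d\succeq2^{-k}I$, by
Lemma~\ref{lem:gap} and~\eqref{eq:params}. Lemma~\ref{lem:square} gives the other
hypotheses of Theorem~\ref{thm:coarse}. So the eigenvalues of
$L^{1/2}X_0L^{1/2}=S/(2(k+1))$ lie in $[1/\kappa,1]$, and Lemma~\ref{lem:newton}
gives $(1-\epsilon)L^{-1}\preceq Y\preceq L^{-1}$ on $U$.
\end{proof}

\section{Corollaries}\label{sec:cor}

To solve a system, it remains to apply $Y$ to the right-hand side.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:pinv} with error $\epsilon'=\epsilon/(2n^3)$ and output
$x=Yb$. We have $0\preceq L^+-Y\preceq\epsilon'L^+$ and $b=Lx^*$, so
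Lemma~\ref{lem:gap} gives
\[
\|x-x^*\|\le\epsilon'\,\|L^+\|\,\|L\|\,\|x^*\|
\le\epsilon'\cdot n^2\cdot2n\cdot\|x^*\|=\epsilon\|x^*\|.
\]
By Fact~\ref{fact:arith}, putting $b$ over a common denominator and multiplying
it by $Y$ is one more logspace round. The instance $(G,\epsilon')$ has length
$\poly(n)$, and $\log\log(n/\epsilon')=O(\log\log(n/\epsilon))$. The total space
is therefore $O(\log n\cdot\log\log(n/\epsilon))$.
\end{proof}

The same output is accurate in the energy norm $\|f\|_L=\|L^{1/2}f\|$. Indeed,
$L^{1/2}(L^+-Y)L^{1/2}$ has norm at most $\epsilon'$ and maps $L^{1/2}x^*$ to
$L^{1/2}(x^*-x)$, so $\|x-x^*\|_L\le\epsilon\|x^*\|_L$. For the consequences of
Theorem~\ref{thm:main} for hitting times, commute times, and escape
probabilities, see~\cite[Section 8]{MRSV17}.

\end{document}
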